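\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\be}{\mathbb E}
\newcommand{\alg}{\mathsf A}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Kil}{\mathsf K}
\newcommand{\W}{\mathsf W}
\newcommand{\Nk}{\mathbb N_0^k}
\newcommand{\Na}{\mathbb N_0^{\alpha}}
\newcommand{\onek}{\{1,\ldots,k\}}
\newcommand{\wT}{\widetilde T}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the higher-rank Wold decomposition]{A short proof of the Wold decomposition for product systems of $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
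\noindent The Wold decomposition of Skalski and Zacharias for doubly commuting isometric representations of product systems over $\Nk$ is proved by removing one summand at a time. Existence and uniqueness come from a single finite induction, which needs neither the one-variable Wold theorem, nor limits of projections, nor infinite intersections of ranges. The existence of maximal summands for arbitrary isometric representations is deduced as a consequence.
\end{abstract}

\maketitle

By Wold's theorem an isometry of a Hilbert space is, in exactly one way, the direct sum of a unilateral shift and a unitary. M.\,S\l oci\'nski found the corresponding fourfold splitting for two doubly commuting isometries (\cite{Sloc}), G.\,Popescu treated row isometries (\cite{Pop1}), and P.\,Muhly and B.\,Solel treated isometric representations of a $C^*$-correspondence (\cite{MS}). A.\,Skalski and J.\,Zacharias unified these results in Theorem 2.4 of \cite{SZ}: a doubly commuting isometric representation of a product system over $\Nk$ splits uniquely into $2^k$ summands, each jointly \emph{induced} in some of the directions and \emph{fully coisometric} in the others.

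The proofs of this theorem and of its variants known to us follow one of two routes. The first forms the strong limits of the range projections in each direction, shows that they commute with the representation, and identifies the induced parts by expanding products of these limits (\cite{SZ}; see also \cite{JP}, \cite{Pop2}). The second starts from the one-variable theorem and makes the $k$ resulting decompositions compatible. It is the route of J.\,Sarkar's simplified proof for isometries (\cite{Sar}), of its extension to product systems by H.\,Trivedi and S.\,Veerabathiran (\cite{TV}), and of the recent work of B.\,Solel and M.\,Suryawanshi (\cite{SS}). In both approaches one has to control infinite intersections of ranges, and to show that a wandering subspace generates all of a summand specified in advance.

Here we show that both tasks disappear if the summands are removed in a suitable order. Choose a \emph{maximal} set of directions in which the adjoints have a nonzero common kernel. Maximality forces every other direction to act fully coisometrically on this kernel, so the kernel as it stands generates a summand of the required kind. The complement of that summand has fewer nonzero common kernels, and induction finishes the proof, uniqueness included. The same argument covers $k=1$, so no Wold theorem is assumed.

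What is new is this induction; its elementary ingredients are known. Wandering subspaces go back to \cite{Hal}, and their link with induced representations is as in \cite{MS} and \cite{SZ}. The identity \eqref{defect} below is Corollary 2.3 of \cite{Sar}, and appears for product systems in Section 2 of \cite{TV}. In those papers, which are the closest to ours, it prepares a further application of the one-variable theorem. The fact that the common kernel in \emph{all} directions generates an induced summand is contained in Proposition 6.1 of \cite{ALN} and its proof, for compactly aligned product systems. We prove each of these facts in the form needed.

Section 1 fixes the notation and records the rules for computing with subspaces. Section 2 contains the proof of the decomposition. In Section 3 we derive from it the other general result of \cite{SZ}, Theorem 3.1 there, which does not assume double commutativity. Section 4 follows the argument through the two smallest cases.

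\section{Notation and a calculus of subspaces}

Fix $k\in\mathbb N$, a $C^*$-algebra $\alg$ and a product system $\be$ over $\Nk$ (\cite{Fow}). It consists of essential $C^*$-correspondences $\be(n)$ over $\alg$, with $\be(0)=\alg$, and an associative multiplication identifying $\be(m)\ot\be(n)$ unitarily with $\be(m+n)$. Let $e_1,\ldots,e_k$ be the generators of $\Nk$, put $E_i=\be(e_i)$, and let $t_{i,j}:E_i\ot E_j\to E_j\ot E_i$ be the resulting isomorphisms. For $\alpha\subset\onek$ write $\Na$ for the set of elements of $\Nk$ supported in $\alpha$, and $\be_\alpha$ for the restriction of $\be$ to $\Na$.

\begin{deft}
An \emph{isometric representation} $(\sigma,T^{(1)},\ldots,T^{(k)})$ of $\be$ on a Hilbert space $\Hil$ consists of a nondegenerate representation $\sigma:\alg\to B(\Hil)$ and linear maps $T^{(i)}:E_i\to B(\Hil)$ with $T^{(i)}(a\xi b)=\sigma(a)T^{(i)}(\xi)\sigma(b)$, such that $\wT^{(i)}(\xi\ot h)=T^{(i)}(\xi)h$ defines isometries $\wT^{(i)}:E_i\ot_\sigma\Hil\to\Hil$ satisfying
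\begin{equation}\label{rep}
\wT^{(j)}(I_{E_j}\ot\wT^{(i)})=\wT^{(i)}(I_{E_i}\ot\wT^{(j)})(t_{j,i}\ot I_\Hil).
\end{equation}
The pair $(\sigma,T^{(i)})$ is \emph{fully coisometric} if $\wT^{(i)}$ is onto.
\end{deft}

Fix such a representation. As usual, products of the operators $T^{(i)}(\cdot)$ define maps $T:\be(n)\to B(\Hil)$, with $T=\sigma$ on $\be(0)$; by \eqref{rep} the order chosen for the tensor factors of $\be(n)$ is immaterial. For $\xi,\xi'\in\be(m)$ and $\eta\in\be(n)$ we have
\begin{equation}\label{T}
T(\xi)T(\eta)=T(\xi\eta),\qquad T(\xi)^*T(\xi')=\sigma(\la\xi,\xi'\ra).
\end{equation}

Throughout, a \emph{subspace} is a closed $\sigma(\alg)$-invariant subspace of $\Hil$, and direct sums are orthogonal. For a subspace $\Kil$ put
\[
S^n\Kil=\overline{\operatorname{span}}\,\{T(\xi)h:\xi\in\be(n),\ h\in\Kil\},\qquad S_i=S^{e_i}.
\]
This is again a subspace, and \eqref{T} shows that the operations $S_i$ treat subspaces as commuting isometries would:
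\begin{equation}\label{rules}
S^0\Kil=\Kil,\qquad S^mS^n\Kil=S^{m+n}\Kil,\qquad
S^n\bigoplus_\lambda\Kil_\lambda=\bigoplus_\lambda S^n\Kil_\lambda .
\end{equation}
The last rule includes the statement that $S^n$ preserves orthogonality, which holds because $\la T(\xi)h,T(\xi')h'\ra=\la h,\sigma(\la\xi,\xi'\ra)h'\ra$. We use these rules freely.

Define the \emph{defect spaces}
\[
\W_i=\Hil\ominus S_i\Hil=\ker\wT^{(i)*},\qquad
\W_\alpha=\bigcap_{i\in\alpha}\W_i,\qquad \W_\emptyset=\Hil .
\]
A subspace $\Kil$ is \emph{reducing} if $S_i\Kil\subset\Kil$ and $S_i(\Kil^\perp)\subset\Kil^\perp$ for all $i$. The restriction of the representation to $\Kil$ is then called a \emph{summand}. Since $S_i\Hil=S_i\Kil\oplus S_i(\Kil^\perp)$, a reducing subspace satisfies
\begin{equation}\label{split}
\Kil\ominus S_i\Kil=\W_i\cap\Kil,\qquad
\W_\alpha=(\W_\alpha\cap\Kil)\oplus(\W_\alpha\cap\Kil^\perp).
\end{equation}
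In particular the defect spaces of the summand are the spaces $\W_\alpha\cap\Kil$.

\section{The doubly commuting case}

Following \cite{Sol}, call the representation \emph{doubly commuting} if
\begin{equation}\label{dc}
\wT^{(i)*}\wT^{(j)}=(I_{E_i}\ot\wT^{(j)})(t_{j,i}\ot I_\Hil)(I_{E_j}\ot\wT^{(i)*}),\qquad i\neq j.
\end{equation}
The right hand side vanishes on $E_j\ot\W_i$, so \eqref{dc} implies
\begin{equation}\label{inv}
S_j\W_i\subset\W_i,\qquad i\neq j.
\end{equation}
This inclusion is all that we use of double commutativity. By \eqref{split} it passes to summands.

\medskip
\noindent\textbf{Induced representations and wandering subspaces.}
\smallskip

\noindent The representation of $\be_\alpha$ \emph{induced} by a nondegenerate representation $(\pi,\mathsf L)$ of $\alg$ acts on $\bigoplus_{n\in\Na}\be(n)\ot_\pi\mathsf L$. An element $\xi$ of $\alg$, or of $E_i$ with $i\in\alpha$, acts by $\eta\ot h\mapsto\xi\eta\ot h$.

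\begin{deft}\label{type}
Let $\alpha\subset\onek$. A subspace $\Kil$ (possibly zero) is of \emph{type $\alpha$} if
\begin{enumerate}
\item[(i)] $\Kil$ is reducing;
\item[(ii)] the restriction of $(\sigma,(T^{(i)})_{i\in\alpha})$ to $\Kil$ is unitarily equivalent to an induced representation of $\be_\alpha$;
\item[(iii)] for $j\notin\alpha$ the restriction of $(\sigma,T^{(j)})$ to $\Kil$ is fully coisometric, that is, $S_j\Kil=\Kil$.
\end{enumerate}
\end{deft}

\begin{lem}\label{ind}
A reducing subspace $\Kil$ satisfies {\rm(ii)} if and only if $\Kil=\bigoplus_{n\in\Na}S^n\W$ for some subspace $\W$. In that case $\W=\W_\alpha\cap\Kil$.
\end{lem}

\begin{proof}
For an induced representation take $\W=\be(0)\ot_\pi\mathsf L$. Conversely, by \eqref{T} the maps $\eta\ot w\mapsto T(\eta)w$ are unitaries from $\be(n)\ot_\sigma\W$ onto $S^n\W$, and their direct sum carries the representation induced by $\sigma|_\W$ to the given one. Finally, for $i\in\alpha$,
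\begin{equation}\label{face}
\W_i\cap\Kil=\Kil\ominus S_i\Kil=\bigoplus_{n\in\Na,\ n_i=0}S^n\W,
\end{equation}
and intersecting over $i\in\alpha$ leaves only the term $n=0$.
\end{proof}

\medskip
\noindent\textbf{Removing one summand at a time.}

\begin{lem}\label{peel}
Assume \eqref{inv}, and let $\alpha$ be such that $\W_\beta=\{0\}$ for all $\beta\supsetneq\alpha$. Then the spaces $S^n\W_\alpha$, $n\in\Na$, are mutually orthogonal, and their sum $\Kil$ is of type $\alpha$.
\end{lem}

\begin{proof}
By \eqref{inv},
\begin{equation}\label{in}
S^n\W_\alpha\subset\W_i\qquad\text{whenever } i\in\alpha \text{ and } n_i=0.
\end{equation}
Let $m,n\in\Na$ be distinct, say $l=m_i<n_i$. The spaces $S^{m-le_i}\W_\alpha\subset\W_i$ and $S^{n-le_i}\W_\alpha\subset S_i\Hil$ are orthogonal. Applying $S_i^l$ gives $S^m\W_\alpha\perp S^n\W_\alpha$.

Let $j\notin\alpha$. The space $\W_\alpha$ is invariant under $S_j$ by \eqref{inv}. So is $\W_\alpha^\perp$, the closed span of the spaces $S_i\Hil$, $i\in\alpha$, because $S_jS_i\Hil=S_iS_j\Hil\subset S_i\Hil$. From $S_j\Hil=S_j\W_\alpha\oplus S_j(\W_\alpha^\perp)$ we therefore get
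\begin{equation}\label{defect}
\W_\alpha\ominus S_j\W_\alpha=\W_{\alpha\cup\{j\}}.
\end{equation}
The right hand side is zero by assumption. Hence $S_j\W_\alpha=\W_\alpha$ and $S_j\Kil=\Kil$.

Now for every $i\in\onek$ we have $S_i\Kil\subset\Kil\subset S_i\Kil\oplus\W_i$: for $i\notin\alpha$ this was just shown, and for $i\in\alpha$ it follows from \eqref{in}. As $S_i(\Kil^\perp)$ is orthogonal to both $S_i\Kil$ and $\W_i$, it lies in $\Kil^\perp$. Thus (i) and (iii) hold, and Lemma \ref{ind} gives (ii).
\end{proof}

The next statement is Theorem 2.4 of \cite{SZ}.

\begin{tw}\label{main}
For a doubly commuting isometric representation of $\be$ on $\Hil$ there is exactly one decomposition $\Hil=\bigoplus_{\beta\subset\onek}\Hil_\beta$ in which each $\Hil_\beta$ is of type $\beta$.
\end{tw}

\begin{proof}
We assume only \eqref{inv} and use induction on the number of sets $\beta$ with $\W_\beta\neq\{0\}$. If there are none, then $\Hil=\W_\emptyset=\{0\}$. Otherwise let $\alpha$ be maximal among them, and let $\Kil\supset\W_\alpha$ be the subspace of type $\alpha$ given by Lemma \ref{peel}.

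The defect spaces of the summand on $\Kil^\perp$ are $\W_\beta\cap\Kil^\perp$, and the one with $\beta=\alpha$ is zero. So by induction $\Kil^\perp$ has exactly one decomposition, and by Lemma \ref{ind} its term of type $\alpha$ is zero. Replacing that term by $\Kil$ gives a decomposition of $\Hil$.

Let $\Hil=\bigoplus_\beta\Hil_\beta$ be any decomposition as in the statement. If $\beta\supsetneq\alpha$, then $\W_\beta=\{0\}$, so $\Hil_\beta=\{0\}$ by Lemma \ref{ind}. If there is $i\in\alpha\setminus\beta$, then $\Hil_\beta=S_i\Hil_\beta\perp\W_\alpha$. Hence $\W_\alpha\subset\Hil_\alpha$, and Lemma \ref{ind} gives $\Hil_\alpha=\bigoplus_{n\in\Na}S^n\W_\alpha=\Kil$. The other terms decompose $\Kil^\perp$, so they too are uniquely determined.
\end{proof}

\medskip
\noindent\textbf{Formulas for the summands.}
\smallskip

\noindent The intersections of ranges on which the earlier proofs rest can be read off afterwards. The first formula below yields the description of the summands given in \cite{SZ}; the second is the one in \cite{Sar} and \cite{TV}.

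\begin{cor}
In Theorem \ref{main}, with $\alpha^c=\onek\setminus\alpha$,
\[
\bigcap_{l\geq0}S_i^l\Hil=\bigoplus_{\beta\not\ni i}\Hil_\beta,\qquad\quad
\Hil_\alpha=\bigoplus_{n\in\Na}S^n\Big(\bigcap_{m\in\mathbb N_0^{\alpha^c}}S^m\W_\alpha\Big).
\]
\end{cor}

\begin{proof}
By \eqref{rules} and \eqref{split} all these spaces split along the decomposition, so we may assume that $\Hil=\Hil_\beta$. Then $S_i^l\Hil=\Hil$ for $i\notin\beta$, while for $i\in\beta$ the space $S_i^l\Hil$ is the sum of those $S^n\W_\beta$, $n\in\mathbb N_0^\beta$, which have $n_i\geq l$. This proves the first formula. The intersection in the second is zero if $\beta\not\subset\alpha$, by the first formula, and also if $\alpha\not\subset\beta$, since then $\W_\alpha=\{0\}$. If $\alpha=\beta$ it equals $\W_\alpha$ by \eqref{defect}, and Lemma \ref{ind} applies.
\end{proof}

\section{Without double commutativity}

We now return to an arbitrary isometric representation. Its maximal summands are obtained in \cite{SZ} by a separate construction, which also describes them explicitly. Their existence follows from Theorem \ref{main} together with its converse. In the next proposition, the equivalence of (a) and (b) is familiar for pairs of isometries, and the implication from (c) to (a) is observed in \cite{SZ}.

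\begin{prop}\label{equiv}
For an isometric representation of $\be$ the following are equivalent:
\begin{enumerate}
\item[(a)] it is doubly commuting;
\item[(b)] it satisfies \eqref{inv};
\item[(c)] it has a decomposition as in Theorem \ref{main}.
\end{enumerate}
\end{prop}

\begin{proof}
Section 2 shows that (a) implies (b) and (b) implies (c).

To get (b) from (c) we may assume, by \eqref{split}, that $\Hil$ is of type $\alpha$. Let $i\neq j$. If $i\notin\alpha$, then $\W_i=\{0\}$. If $i,j\in\alpha$, use \eqref{face}. If $j\notin\alpha$, then $S_j\W_i$ is orthogonal to $S_jS_i\Hil=S_iS_j\Hil=S_i\Hil$.

Assume (b). Both sides of \eqref{dc} then vanish on $E_j\ot\W_i$. The orthogonal complement of this space is the range of $I_{E_j}\ot\wT^{(i)}$. Composed with that isometry, both sides become $(I_{E_i}\ot\wT^{(j)})(t_{j,i}\ot I_\Hil)$, by \eqref{rep}. So (a) holds.
\end{proof}

The following combines Theorem 3.1 and Corollary 3.2 of \cite{SZ}.

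\begin{tw}\label{general}
For any isometric representation of $\be$ and any $\alpha\subset\onek$ there is a largest subspace $\Hil_\alpha$ of type $\alpha$. These subspaces are mutually orthogonal, and their sum is the largest reducing subspace on which the representation is doubly commuting.
\end{tw}

\begin{proof}
Let $Q_i$ be the projection onto $\W_i$. By \eqref{split} and Proposition \ref{equiv}, the summand on a reducing subspace is doubly commuting precisely when that subspace is annihilated by all the operators
\[
(I-Q_i)\,T(\xi)\,Q_i,\qquad \xi\in E_j,\ i\neq j.
\]
The closed span $\Hil_{dc}$ of all such reducing subspaces is again reducing and annihilated by these operators, so it is the largest one. Write $\Hil_{dc}=\bigoplus_\alpha\Hil_\alpha$ as in Theorem \ref{main}.

Let $\Kil$ be of type $\alpha$. Then $\Kil\subset\Hil_{dc}$ by Proposition \ref{equiv}. Decompose $\Hil_{dc}\ominus\Kil$ by Theorem \ref{main} and add $\Kil$ to the term of type $\alpha$. The enlarged term is still of type $\alpha$, by \eqref{rules} and Lemma \ref{ind}. By uniqueness it equals $\Hil_\alpha$, so $\Kil\subset\Hil_\alpha$.
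\end{proof}

\section{Examples}

\subsection*{Case $k=1$}
Condition \eqref{inv} is empty. The proof removes $\bigoplus_{n\geq0}S_1^n\W_1$, and the complement is fully coisometric because it contains no nonzero vector of $\W_1$. This is the decomposition of \cite{MS}.

\subsection*{Case of two isometries}
Let $\alg=E_1=E_2=\mathbb C$ with trivial $t_{1,2}$. An isometric representation is then a commuting pair of isometries $V_1,V_2$, and $S_i\Kil=V_i\Kil$. Suppose that the pair is doubly commuting. We first remove the subspace generated by $\ker V_1^*\cap\ker V_2^*$, on which the pair is a multiple of the shift pair on $\ell^2(\mathbb N_0^2)$. In the complement the two kernels meet trivially, so by \eqref{defect} $V_2$ is unitary on $\ker V_1^*$ and $V_1$ is unitary on $\ker V_2^*$. These kernels generate the two mixed summands. Once those are removed both kernels are zero, so both isometries are unitary. This is the theorem of \cite{Sloc}.

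The order of removal matters. On $\ell^2(\mathbb N_0^2)$ the space $\ker V_1^*$ generates everything under $V_1$, but $V_2$ is not unitary. Thus Lemma \ref{peel} fails without the assumption on the larger sets $\beta$.

\end{document}
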